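# Stability of Benney–Luke line solitary waves in the energy space, and the sharp growth of the phase shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mizumachi and Shimabukuro proved that spectrally stable line solitary waves of the two-dimensional Benney–Luke equation are nonlinearly stable under perturbations that are small with the weight $1+x^2+y^2$. We remove the weight. We prove orbital and asymptotic stability under all small finite-energy perturbations, and we allow a bent initial crest with unbounded displacement. The result is unconditional for waves of small amplitude. We also answer their question whether the phase shift can grow for data in the energy class. It can. It is always $o(t^{1/2})$, and this bound is optimal.

## 1. Introduction

Let $0<a<b$, $A=1-a\Delta$ and $B=1-b\Delta$. The Benney–Luke equation on $\mathbb R^2$ is
$$\mathcal E(\phi):=B\phi_{tt}-A\Delta\phi+\mathcal N(\phi,\phi)=0,\tag{1}$$
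where $\mathcal N$ is the symmetric bilinear form with $\mathcal N(\phi,\phi)=\phi_t\Delta\phi+2\nabla\phi\cdot\nabla\phi_t$. The energy norm is
$$\|(u_0,u_1)\|_{\mathbf E}^2=\|\nabla u_0\|_{H^1}^2+\|u_1\|_{H^1}^2 .$$
We write $\mathbf E(\Omega)$ when the integrals are restricted to $\Omega$. For $c>1$ put
$$q_c=\frac{c^2-1}{c}\operatorname{sech}^2\frac{\alpha_cx}{2},\quad \alpha_c^2=\frac{c^2-1}{bc^2-a},\quad \varphi_c=-\int_x^\infty q_c,\quad \Phi_c=(\varphi_c,-cq_c).$$
Then $\varphi_c(x-ct)$ solves (1), and $q=q_c$ satisfies
$$(bc^2-a)q''-(c^2-1)q+\tfrac{3c}{2}q^2=0.\tag{2}$$

Let $P$ be the linearization of $\mathcal E$ at this wave, in the coordinates $(t,z,y)$ with $z=x-ct$. On $e^{\lambda t+i\eta y}u(z)$ it acts by
$$\begin{aligned}P(\lambda,\eta)&=(1-b\Delta_\eta)(\lambda-cD)^2-(1-a\Delta_\eta)\Delta_\eta+\mathcal V,\\ \mathcal V&=\lambda(qD+Dq)-3cDqD+c\eta^2q,\end{aligned}$$
where $D=\partial_z$ and $\Delta_\eta=D^2-\eta^2$. Let $H^k_\alpha=e^{-\alpha z}H^k$ and $L^2_\alpha=H^0_\alpha$. Our spectral hypothesis is the following.

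**(H)** For some $\alpha\in(0,\alpha_c)$, the operator $P(\lambda,\eta)$ is injective on $H^2_\alpha(\mathbb R)$ whenever $\operatorname{Re}\lambda\ge0$, $\eta\in\mathbb R$ and $(\lambda,\eta)\neq(0,0)$.

### Known results

We use two linear results of Mizumachi and Shimabukuro.

**(K1)** [MS1, Theorem 2.1]. Let $c>1$ and $\alpha\in(0,\alpha_c)$. For small real $\eta$, the operator $P(\lambda(\eta),\eta)$ has a nontrivial kernel in $H^2_\alpha$, where
$$\lambda(\eta)=i\lambda_1\eta-\lambda_2\eta^2+O(\eta^3),\qquad \lambda_1,\lambda_2>0.$$

**(K2)** [MS1, Theorem 2.4], [MS2, Remark 2.1]. For $c$ close to $1$, the following condition (S) holds. On the spectral complement of the modes $\lambda(\pm\eta)$ with $|\eta|\le\eta_0$, where $\eta_0$ is small, the weighted spectrum of the linearization lies in a half-plane $\operatorname{Re}\lambda\le-\beta<0$.

Condition (S) implies (H). Indeed, $\operatorname{Re}\lambda(\eta)<0$ for small $\eta\ne0$, so a mode violating (H) belongs to that spectral complement. Projected wave packets built from it would be approximate eigenfunctions, contradicting (S).

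The best nonlinear result I know is [MS2, Theorem 2.2]. It assumes (S) and data $\Phi_c+(u_0,u_1)$ with
$$\|(1+x^2+y^2)\nabla u_0\|_{H^1}+\|(1+x^2+y^2)u_1\|_{H^1}\ll1.$$
It gives stability of a modulated wave, convergence in the regions $x-ct-\gamma>-R$, decay rates for the modulation, and a bounded phase shift $\gamma$ together with its limit. Boundedness of $\gamma$ is essential to that proof. The authors leave open whether $\gamma$ can grow for perturbations in the energy class.

Stability in the energy space is known in one dimension under a spectral hypothesis [MPQ]. For the KP-II line soliton on $\mathbb R^2$, the theorems of [M2] need either a weight or a condition in a Sobolev space of negative order. See also [P].

### New results

For functions of $(t,y)$ we write $\partial=(\partial_0,\partial_1)=(\partial_t,\partial_y)$.

**Theorem 1.** *Let $c>1$ satisfy (H); in particular, $c$ may be any speed close to $1$. Let $1<c_1<c$. There are $\varepsilon_0,C,C_\beta>0$ with the following property. Suppose*
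$$(\phi,\phi_t)|_{t=0}=\Phi_c(x-\gamma_0(y))+U_0,\qquad \varepsilon:=\|U_0\|_{\mathbf E}+\|\gamma_0'\|_{H^1}\le\varepsilon_0 .$$
*Then the solution is global. There is a smooth function $\gamma(t,y)$ with $\|\gamma(0)-\gamma_0\|_{H^2}\le C\varepsilon$ such that $U(t)=(\phi,\phi_t)-\Phi_c(x-ct-\gamma)$ and $\gamma$ satisfy the following.*

*(a) We have $\sup_{t\ge0}\|U(t)\|_{\mathbf E}\le C\varepsilon$ and*
$$\sup_{t\ge0}\|\partial^\beta\gamma(t)\|_{L^2}\le C_\beta\varepsilon\ \ (|\beta|\ge1),\qquad \|\partial^\beta\gamma\|_{L^2(\mathbb R_+\times\mathbb R)}\le C_\beta\varepsilon\ \ (|\beta|\ge2).$$

*(b) As $t\to\infty$, $\|U(t)\|_{\mathbf E(\{x>c_1t+\gamma_0(y)\})}\to0$, and $\|\partial^\beta\gamma(t)\|_{L^2}\to0$ for $|\beta|\ge1$.*

*(c) As $t\to\infty$, $\|\gamma(t)-\gamma_0\|_{L^\infty}=o(t^{1/2})$.*

To describe the phase, define
$$d(c)=\tfrac12\int\big[(c^2-1)q_c^2+(bc^2-a)q_c'^2-cq_c^3\big]dx .$$
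We will see that $d''=d''(c)>0$. For $U_0=(u_0,u_1)$ put
$$\gamma_1(y)=\frac1{d''}\int\big[c^{-1}(q-aq'')\partial_xu_0-(q-bq'')u_1\big]dx,\qquad \Gamma(t,y)=\frac1{2\lambda_1}\int_{y-\lambda_1t}^{y+\lambda_1t}\gamma_1 .$$

**Theorem 2.** *In Theorem 1 let $\gamma_0=0$.*

*(a) For all $t\ge 0$, $\|\gamma(t)-\Gamma(t)\|_{L^\infty}\le C\varepsilon(1+t)^{1/3}$.*

*(b) For each $s\in(0,\frac12)$ there are arbitrarily small $U_0\in\mathbf E$ with $\liminf_{t\to\infty}t^{-s}\|\gamma(t)\|_{L^\infty}>0$.*

*(c) For each positive function $\omega(t)=o(t^{1/2})$ there are arbitrarily small $U_0\in\mathbf E$ with $\limsup_{t\to\infty}\|\gamma(t)\|_{L^\infty}/\omega(t)=\infty$.*

*Any other phase for which $\|U(t)\|_{\mathbf E}=O(\varepsilon)$ differs from $\gamma$ by $O(\varepsilon)$ uniformly.*

So the phase bound of [MS2] is false in the energy class. Since $\|\gamma(t)\|_\infty^2\lesssim\varepsilon t\|\gamma_y(t)\|_2$, no decay rate for $\|\gamma_y\|_2$ holds in that class either. As in the earlier work, spectral stability remains a hypothesis for waves of large amplitude.

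**Method.** We define the phase by a causal convolution. A linear estimate shows that everything is small, or determined by $\partial^2\gamma$, in $L^2$ of space-time. Local conservation of momentum then gives a viscous string equation for $\gamma$ with errors in $\partial L^2+L^1$. Its energy gives stability, and its entropies give decay.

Several ideas are borrowed:

- exponential weights, from [PW];
- splitting off a free solution, and the virial estimate, from [M1, MPQ, M2, MS2];
- $L^2$-in-time bounds for the modulation, from [M2];
- moving weights, from [MM];
- phases defined by integral equations, and damping estimates that recover lost derivatives, from [JNRZ, Z];
- entropies of $2\times2$ systems, from [L].

## 2. Local energy estimates

For functions of $(t,x,y)$, let $\partial$ be the full space-time gradient. Put
$$e(u)=\tfrac12\big(u_t^2+b|\nabla u_t|^2+|\nabla u|^2+a|\nabla^2u|^2\big).$$
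At a fixed time, define
$$[u]_\sigma^2=\int\sigma^2e(u)\,dxdy,\qquad [\![u]\!]=\inf_{u=u'+u''}\big([u']_1+\|e(u'')^{1/2}\|_\infty\big).$$

Let $0<\alpha\le\min(\alpha_c/3,\,1/(8\sqrt b))$. A positive locally Lipschitz weight $\sigma$ is *admissible* if $|\nabla\sigma|\le4\alpha\sigma$.

The kernel of $B^{-1}$ is positive and has mass one. The kernel and its gradient, multiplied by $e^{|(x,y)|/(2\sqrt b)}$, belong to $L^1\cap L^{4/3}$. Write $\|\cdot\|_*$ for the norm of $L^{4/3}+L^2$. Young's inequality and $H^1\subset L^4$ give, uniformly in $\alpha$ and in admissible $\sigma$,
$$\begin{gathered}\|\sigma B^{-1}f\|_2\le(1+C\alpha)\|\sigma f\|_2,\qquad \|\sigma B^{-1}f\|_2+\|\sigma\nabla B^{-1}f\|_2\lesssim\|\sigma f\|_*,\\ \|\sigma\mathcal N(u,u')\|_*\lesssim[u]_\sigma[\![u']\!].\end{gathered}\tag{3}$$

**Lemma 3.** *Let $\mathcal E(u)=f$, with $[\![u]\!]$ and $\|f\|_{L^{4/3}+L^\infty}$ locally bounded in time. Then*
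$$\partial_te(u)=\operatorname{div}\mathbf F+\mathcal S(f),\qquad \mathcal S(f)=u_tB^{-1}f+b\nabla u_t\cdot\nabla B^{-1}f .$$
*For admissible $\sigma,\sigma'$,*
$$\int\sigma^2|\mathbf F|\le(1+C\alpha+C[\![u]\!])\,[u]_\sigma^2,\tag{4}$$
$$\int\sigma\sigma'|\mathcal S(f)|\lesssim[u]_\sigma\|\sigma'f\|_*,\qquad \Big|\int\sigma^2\mathcal S(f)\Big|\lesssim\|\sigma u_t\|_2\|\sigma f\|_2 .\tag{5}$$

*Proof.* Let $\mathbf V=B^{-1}A\nabla u$, so that $b\Delta\mathbf V=\mathbf V-A\nabla u$. The equation reads $u_{tt}=\operatorname{div}\mathbf V+B^{-1}(f-\mathcal N(u,u))$. Hence
$$\partial_te(u)=\operatorname{div}(u_t\mathbf V+a\nabla^2u\,\nabla u_t)+\mathcal S(f)-\mathcal S(\mathcal N(u,u)).$$
This calculation is justified by mollifying in space. Since $u_t\mathcal N(u,u)=\operatorname{div}(u_t^2\nabla u)$, the identity holds with
$$\mathbf F=u_t\mathbf V+a\nabla^2u\,\nabla u_t-u_t^2\nabla u-bu_t\nabla B^{-1}\mathcal N(u,u).$$
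Now $B^{-1}A=\frac ab+(1-\frac ab)B^{-1}$ and $a<b$, so (3) gives (4). It also gives the first part of (5). For the second part, use
$$\int\sigma^2\mathcal S(f)=\int\sigma^2u_tf-b\int u_t\nabla(\sigma^2)\cdot\nabla B^{-1}f.\qquad\square$$

**The Cauchy problem.** Replacing $\gamma_0$ by $e^{\partial_y^2}\gamma_0$ changes it by $O(\varepsilon)$ in $H^2$ and changes $U_0$ by $O(\varepsilon)$ in $\mathbf E$. We therefore assume $\|\gamma_0'\|_{H^k}\lesssim_k\varepsilon$ for all $k$. Put $z_0=x-ct-\gamma_0$ and $\Psi^0=\varphi_c(z_0)$.

By (3), $B^{-1}\mathcal N$ is a bounded bilinear map from $\mathbf E\times\mathbf E$ to $H^1$. So the equation for $\phi-\Psi^0$ is locally well posed in $\mathbf E$. Lemma 3 with $\sigma=1$ gives
$$\tfrac d{dt}[\phi-\Psi^0]_1^2\lesssim1+[\phi-\Psi^0]_1^2,$$
and the solution is global.

Let $v$ be the solution of (1) with data $U_0$. Its energy is conserved, so $[v]_1\lesssim\varepsilon$. The function $\tilde w=\phi-v-\Psi^0$ has zero data and satisfies
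$$\mathcal E(\tilde w)=-2\mathcal N(\tilde w,v+\Psi^0)-2\mathcal N(\Psi^0,v)-\mathcal E(\Psi^0).$$
Take $\sigma_n=\min(e^{\alpha z_0},n)$. On $[0,T]$, Lemma 3 gives $\frac d{dt}[\tilde w]_{\sigma_n}^2\le C_T(1+[\tilde w]_{\sigma_n}^2)$, uniformly in $n$. Let $n\to\infty$ and use $\tilde w=\int_0^t\tilde w_t$. We obtain
$$[\tilde w]_{e^{\alpha z_0}}+\|e^{\alpha z_0}\tilde w\|_2\in L^\infty_{\rm loc}([0,\infty)).\tag{6}$$

## 3. A linear estimate

In this section $\operatorname{Re}\lambda\ge0$, $\eta\in\mathbb R$, $r=|\lambda|+|\eta|$ and $\langle f,g\rangle=\int fg\,dz$. Put $B_\eta=1-b\Delta_\eta$ and $|||u|||=\|u\|_{H^1_\alpha}+r\|u\|_{L^2_\alpha}$.

**Lemma 4.** *Assume (H), and let $\alpha>0$ be at most the exponent in (H). Then $P(\lambda,\eta):H^2_\alpha\to H^{-2}_\alpha$ is Fredholm of index zero, and it is invertible for $r>0$. For each $r_0>0$,*
$$|||u|||\lesssim\|B_\eta^{-1}P(\lambda,\eta)u\|_{L^2_\alpha}\qquad(r\ge r_0).\tag{7}$$

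*Proof.* Let $P^0=P-\mathcal V$. On $L^2_\alpha$ its symbol is $(1+bk^2)(\tau^2+k^2\Theta^2)$, where
$$k^2=(\xi+i\alpha)^2+\eta^2,\quad \tau=\lambda-ic\xi+c\alpha,\quad \Theta^2=\frac{1+ak^2}{1+bk^2}=\frac ab+\frac{1-a/b}{1+bk^2}.$$
For every $\alpha<\alpha_c$ we have $|\operatorname{Im}k|\le\alpha$ and $\operatorname{Re}(1+bk^2)\ge1-b\alpha^2>0$. Therefore
$$\frac ab\le|\Theta|^2\le\frac{1-a\alpha^2}{1-b\alpha^2}<c^2 .$$

We claim that $|\operatorname{Im}(k\Theta)|\le\alpha|\Theta|$; compare [MPQ]. By symmetry take $k$ in the closed first quadrant and $\operatorname{Re}\Theta>0$. Then $-\arg k\le\arg\Theta\le0$, so $0\le\operatorname{Im}(k\Theta)\le\operatorname{Im}k\,\operatorname{Re}\Theta$. This proves the claim.

Since $\operatorname{Re}\tau\ge c\alpha$, both factors $\tau\pm ik\Theta$ are bounded away from zero. The larger has modulus at least $(|\tau|+|k\Theta|)/2$. Thus
$$|\tau^2+k^2\Theta^2|\gtrsim1+r+|\xi|.\tag{8}$$
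So $P^0$ is invertible and satisfies (7). As $\mathcal V:H^2_\alpha\to H^{-2}_\alpha$ is compact, $P$ has index zero.

Let $\alpha'\ge\alpha$ be the exponent in (H), and suppose $Pu=0$ with $u\in H^2_\alpha$. Then $\mathcal Vu\in L^2_\alpha\cap L^2_{\alpha'}$. Since (8) holds for all intermediate exponents, a contour shift gives $u=-(P^0)^{-1}\mathcal Vu\in H^2_{\alpha'}$. Hence $P$ is invertible for $r>0$, and (7) holds on compact sets.

It remains to treat large $r$. We can write $\mathcal Vu=Df_1+(1+|\eta|)f_2$ with $\|e^{\alpha_c|z|}f_i\|_{L^2_\alpha}\lesssim|||u|||$. So
$$\|B_\eta^{-1}\mathcal Vu\|_{L^2_\alpha}\lesssim(1+|\eta|)^{-1}|||u|||,$$
which gives (7) for large $|\eta|$.

For bounded $\eta$ and $|||u|||\le1$, the functions $B_\eta^{-1}\mathcal Vu$ are bounded in $H^1_{\alpha''}$ for all $\alpha''$ near $\alpha$. They therefore lie in a fixed compact subset of $L^2_\alpha$. The multipliers $(1+r+|\xi|)/(\tau^2+k^2\Theta^2)$ are bounded, and they tend to zero locally uniformly in $(\xi,\eta)$ as $|\lambda|\to\infty$. Hence $|||(P^0)^{-1}\mathcal Vu|||\le\frac12|||u|||$ for large $|\lambda|$, and (7) follows. $\square$

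### Low frequencies

For small $p=(p_0,p_1)$ define
$$F(z;p)=\varphi_V(z/n),\qquad n=\sqrt{1+p_1^2},\qquad V=(c+p_0)/n .$$
Then $F(x-ct-p_0t-p_1y;p)$ is an exact planar solution of (1). At $p=0$ we have $F_{p_0}=\Lambda:=\partial_c\varphi_c$ and $F_{p_1}=0$.

Fix a real even $h\in C_c^\infty(\mathbb R)$ with $\int h=0$ and $\langle q,h\rangle=1$. Since $F$ is a constant plus an odd function of $z$,
$$\langle F(\cdot;p),h\rangle=0,\qquad\langle\Lambda,h\rangle=0.\tag{9}$$

We have $P(0,0)=DLD$ with $L=-(bc^2-a)D^2+c^2-1-3cq$. The solutions of $Lf=0$ that decay at $+\infty$ are the multiples of $q'$. So the kernel of $P(0,0)$ is spanned by $q$. By formal symmetry and the index, its range is $\{f:\langle f,q\rangle=0\}$. Consequently
$$(u,s)\mapsto(Pu-sh,\ \langle u,h\rangle)\tag{10}$$
is invertible from $H^2_\alpha\times\mathbb C$ to $H^{-2}_\alpha\times\mathbb C$ near $(\lambda,\eta)=0$.

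Define $Z(\lambda,\eta)$ and $\mathcal D(\lambda,\eta)$ by $PZ=\mathcal Dh$ and $\langle Z,h\rangle=1$. They are analytic and even in $\eta$. Differentiating the planar solutions in $p_0$ gives $P(q-\lambda\Lambda)=O(r^2)$. Hence
$$Z=q-\lambda\Lambda+Z_2+O(r^3),\qquad\mathcal D=\mathcal D_2+\mathcal D_3+O(r^4),$$
where subscripts denote homogeneous degree. Since $\langle P(0,0)\,\cdot,q\rangle=0$,
$$\langle P(q-\lambda\Lambda+Z_2),q\rangle=\mathcal D_2+\mathcal D_3+O(r^4).\tag{11}$$

From (2) and its first integral,
$$d=(bc^2-a)\int q'^2,\qquad d'=\int\big(cq^2+bcq'^2-\tfrac12q^3\big).\tag{12}$$
The coefficient of $\lambda^2$ in (11) is
$$\langle q-bq'',q+2c\,\partial_cq\rangle-\tfrac32\int q^2\partial_cq=d''.$$
The coefficient of $\eta^2$ is, by (2),
$$\int\big[q^2+cq^3-(bc^2-2a)q'^2\big]=\int\big[c^2q^2-\tfrac c2q^3+aq'^2\big]=cd'-d>0 .$$

By (K1) and the invertibility of (10), $\mathcal D(\lambda(\eta),\eta)=0$. The terms of order two give $d''\lambda_1^2=cd'-d$, so $d''>0$. The terms of order three give
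$$\mathcal D_3=\nu\lambda\eta^2+C'\lambda(\lambda^2+\lambda_1^2\eta^2),\qquad\nu:=2d''\lambda_2>0,\tag{13}$$
for some constant $C'$.

Let $\mathcal D_*=\lambda^2+\lambda_1^2\eta^2+2\lambda_2\lambda\eta^2$. Since $\operatorname{Re}(\bar\lambda\mathcal D_*)\ge2\lambda_2|\lambda|^2\eta^2$, we have
$$|\mathcal D_*|\gtrsim|\lambda|\eta^2+|\lambda^2+\lambda_1^2\eta^2|.$$
Also $r^3\lesssim|\lambda|\eta^2+r|\lambda^2+\lambda_1^2\eta^2|$ by homogeneity, and $\mathcal D=d''\mathcal D_*(1+O(r))+O(r^4)$. Therefore
$$|\mathcal D|\gtrsim r^3+|\lambda^2+\lambda_1^2\eta^2|\qquad\text{for small }r.\tag{14}$$

### The space-time estimate

Fix a real $K\in C_c^\infty((1,2)\times\mathbb R)$ with integral one and with vanishing moments of orders one and two. Its Laplace–Fourier transform satisfies $\hat K=1+O(r^3)$ and decays rapidly in $\operatorname{Re}\lambda\ge0$.

Write $\|\cdot\|_T$ for the norm of $L^2((0,T)\times\mathbb R)$. The operator $Z_2(\partial)$ is obtained by substituting $(\partial_t,-i\partial_y)$ for $(\lambda,\eta)$.

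**Proposition 5.** *Let $g\in C^\infty(\mathbb R;H^\infty(\mathbb R))$ and $(W,W_t)\in L^2(-\infty,T;H^1_\alpha\times L^2_\alpha)$ vanish for $t<0$. Suppose that for $t<T$*
$$g=K*(g-\langle W,h\rangle),\qquad P(W-gq+g_t\Lambda)=f .$$
*Then for every $|\beta|\ge3$, uniformly in $T$,*
$$\|\partial^\beta g\|_T+\|g_{tt}-\lambda_1^2g_{yy}\|_T+\|\partial_{t,z,y}(W+Z_2(\partial)g)\|_{L^2(0,T;L^2_\alpha)}\lesssim_\beta\|f\|_{L^2(0,T;H^{-2}_\alpha(\mathbb R^2))}.$$

*Proof.* Put $\Omega=W-gq+g_t\Lambda$. By (9), $g=-K*\langle\Omega,h\rangle$.

As a system in $H^1_\alpha\times L^2_\alpha$, the equation $B^{-1}P\Omega=B^{-1}f$ is a bounded perturbation of a Fourier multiplier group. Its solutions are therefore unique and exponentially bounded. Extend $f$ by zero beyond $T$ and continue $\Omega$ as the solution. Redefine $g$ and $W$ for $t>T$ by the two formulas above. By causality nothing changes for $t<T$.

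Let $\hat\Omega=P^{-1}\hat f$ and $s=\langle\hat\Omega,h\rangle$. Then
$$\hat g=-\hat Ks,\qquad \hat W+Z_2\hat g=\hat\Omega-\hat Ks\,(q-\lambda\Lambda+Z_2).$$
For small $r$ we have $P(\hat\Omega-sZ)+s\mathcal Dh=\hat f$ and $\langle\hat\Omega-sZ,h\rangle=0$. The invertibility of (10) gives
$$\|\hat\Omega-sZ\|_{H^2_\alpha}+|s\mathcal D|\lesssim\|B_\eta^{-1}\hat f\|_{L^2_\alpha}.$$
Moreover $\hat W+Z_2\hat g=\hat\Omega-sZ+O(r^3)s$. By (14),
$$\big(r^{|\beta|}+|\lambda^2+\lambda_1^2\eta^2|\big)|\hat g|+|||\hat W+Z_2\hat g|||\lesssim\|B_\eta^{-1}\hat f\|_{L^2_\alpha}.$$
For $r\ge r_0$ the same bound follows from Lemma 4 and the decay of $\hat K$.

The resolvent is holomorphic and bounded in each half-plane $\operatorname{Re}\lambda\ge\kappa>0$. By the Paley–Wiener theorem, the expressions above are the actual transforms there. Apply Plancherel's theorem on $\operatorname{Re}\lambda=\kappa$ and let $\kappa\downarrow0$. $\square$

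## 4. Decomposition of the solution

### The phase

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $\gamma^0(t)=\exp\big((\int_0^t\chi)\,\partial_y^2\big)\gamma_0$. The energy estimate for the heat equation gives
$$\sup_t\|\partial^\beta\gamma^0\|_2\lesssim\varepsilon\ \ (|\beta|\ge1),\qquad\|\partial^\beta\gamma^0\|_{L^2(\mathbb R_+\times\mathbb R)}\lesssim\varepsilon\ \ (|\beta|\ge2).\tag{15}$$

Set $\gamma=\gamma^0+g$, where $g=0$ for $t\le0$ and
$$g=K*(g-H),\qquad H(t,y)=\mathbf 1_{t>0}\int(\phi-v)(t,z+ct+\gamma(t,y),y)\,h(z)\,dz .$$
Since $K$ is supported in $t>1$, this determines $g$ on successive unit intervals. By (9) and $\int h=0$,
$$|H|\lesssim|\gamma-\gamma_0|+\|\tilde w_x(t,\cdot,y)\|_{L^2_x}.$$
So $g\in C^\infty(\mathbb R;H^\infty)$ is globally defined, and $g=0$ for $t\le1$.

In the rest of Section 4 and in Section 5 we assume $\varepsilon\le\delta$ and
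$$\sup_{0\le t\le T}\Big(\|U(t)\|_{\mathbf E}+\sum_{1\le|\beta|\le8}\|\partial^\beta\gamma(t)\|_2\Big)\le\delta .\tag{16}$$
We fix $c_2\in(1,c_1)$, then take $\alpha$ small, and then take $\delta$ small. Implicit constants do not depend on $\delta$, $\varepsilon$ or $T$.

### The remainder

From now on,
$$z=x-ct-\gamma,\qquad p=\chi\,\partial\gamma^0+\partial g,\qquad\Psi=F(z;p),\qquad w=\phi-v-\Psi .$$
Then $w(0)=w_t(0)=0$. Let $W(t,z,y)=w(t,x,y)$, extended by zero to $t<0$. By (9), $\langle W,h\rangle=H$.

Let $Y(t,y)$ be the vector of all $\partial^\beta p$ with $1\le|\beta|\le4$ and all $\partial^\beta(\partial\gamma-p)$ with $|\beta|\le3$. Then $|p|+|Y|\lesssim\delta$. By (15), $Y=Y[g]+Y^0$, where $Y[g]$ consists of derivatives of $g$ of orders $2$ to $5$, and $\|Y^0\|_T\lesssim\varepsilon$.

By the chain rule, each $\partial^\beta\Psi$ with $1\le|\beta|\le4$ is a polynomial in $Y$ with coefficients smooth in $(z,p)$. These polynomials have the following properties.

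- The coefficients and their $p$-derivatives are $O(\min(1,e^{-2\alpha z}))$.
- Their $z$-derivatives are $O(e^{-2\alpha|z|})$.
- At $Y=0$ one gets the corresponding derivative of a planar solution, which is $O(e^{-2\alpha|z|})$ together with its $p$-derivatives.

In particular, $\mathcal E(\Psi)$ vanishes at $Y=0$. Its $Y$-derivative at $(p,Y)=0$, applied to $Y[g]$, equals
$$\tfrac{d}{ds}\big|_{s=0}\,\mathcal E\big(F(x-ct-sg;s\partial g)\big)=P(-gq+g_t\Lambda).$$
Thus
$$\begin{gathered}|\mathcal E(\Psi)|\lesssim|Y|\min(1,e^{-2\alpha z}),\\ |\mathcal E(\Psi)-P(-gq+g_t\Lambda)|\lesssim(|Y^0|+\delta|Y|)\min(1,e^{-2\alpha z}).\end{gathered}\tag{17}$$

Put $\sigma=e^{\alpha z}$, $\sigma_0=\operatorname{sech}\alpha z$ and $\rho_\pm(z)=1\pm\tanh\alpha z$. Define
$$N=\sum_{|\beta|=2}\|\partial^\beta g\|_T,\qquad X^2=\int_0^T[w]_\sigma^2\,dt,\qquad\theta=\varepsilon+\delta(X+\|Y\|_T).$$
These are finite by (6), because $\gamma-\gamma_0$ and $p$ belong to $C^\infty([0,T];H^\infty)$. By (16), $[\![w]\!]\lesssim\delta$.

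**Proposition 6.** *We have*
$$\int_0^T[v]_{\sigma_0}^2\,dt\lesssim\varepsilon^2,\tag{18}$$
$$\|\partial^\beta g\|_T+\|g_{tt}-\lambda_1^2g_{yy}\|_T+\|\partial_{t,z,y}(W+Z_2(\partial)g)\|_{L^2(0,T;L^2_\alpha)}\lesssim_\beta\theta\quad(|\beta|\ge3),\tag{19}$$
$$X+\|Y\|_T+\sup_{t\le T}[w]_\sigma\lesssim N+\varepsilon,\qquad\theta\lesssim\varepsilon+\delta N .\tag{20}$$

*Proof. Step 1: virial estimate.* Choose $\alpha$ and $\delta$ so that $c+\gamma_t\ge c_1$, and so that for $[\![u]\!]\lesssim\delta$ the constant in (4), multiplied by $\sup\max(|\nabla z|,|\nabla z_0|)$, is at most $c_2$. For $\rho=\rho_+$ or $\rho=e^{2\alpha z}$, Lemma 3 then gives
$$\frac d{dt}\int\rho\,e(u)+(c_1-c_2)\int\rho'e(u)\le\int\rho\,\mathcal S(f).\tag{21}$$
Taking $u=v$ and $\rho=\rho_+$ proves (18).

*Step 2: damping.* The equation for $w$ is $\mathcal E(w)=f_1+f_2$, where
$$f_1=-2\mathcal N(\Psi,w+v)-\mathcal E(\Psi),\qquad f_2=-2\mathcal N(v,w).$$
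We have $\|\sigma f_1\|_2\lesssim[w]_\sigma+[v]_{\sigma_0}+\|Y\|_2$ and $\|\sigma f_2\|_*\lesssim\delta[w]_\sigma$. Apply the second estimate of (5) to $f_1$ and the first to $f_2$. Then (21) gives, for some $\kappa>0$,
$$\frac d{dt}[w]_\sigma^2+\kappa[w]_\sigma^2\lesssim\|\sigma w_t\|_2^2+[v]_{\sigma_0}^2+\|Y\|_2^2 .\tag{22}$$
The equation and (3) also give $\|\sigma w_{tt}\|_2\lesssim[w]_\sigma+[v]_{\sigma_0}+\|Y\|_2$. Together with $\alpha\|W\|_{L^2_\alpha}\le\|W_z\|_{L^2_\alpha}$, this yields
$$\sum_{|\beta|\le2}\|\partial_{t,z,y}^\beta W\|_{L^2(0,T;L^2_\alpha)}\lesssim X+\|Y\|_T+\varepsilon .\tag{23}$$

*Step 3: the linear estimate.* In the coordinates $(t,z,y)$, the operator $B\partial_t^2-A\Delta+2\mathcal N(\Psi,\cdot)$ differs from $P$ by two kinds of terms.

- Terms of order at most two, with coefficients of size $O(\delta)$ in $L^\infty$.
- Terms of order at most four with at most two time derivatives, whose coefficients are $O(\delta)$ in $W^{2,\infty}$.

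In a term of the second kind, factor the derivative as at most two spatial derivatives applied to a derivative of order at most two. By (23), both kinds contribute $O(\theta)$ in $L^2(0,T;H^{-2}_\alpha)$.

The same bound holds for $\mathcal N(\Psi,v)$ by (18). It holds for $\mathcal N(w,w+2v)$ by (3) and $L^{4/3}\subset H^{-1}$. With (17), we get
$$\|P(W-gq+g_t\Lambda)\|_{L^2(0,T;H^{-2}_\alpha)}\lesssim\theta.$$
Proposition 5 now gives (19).

*Step 4.* By (19), $\|Y\|_T+\|\sigma w_t\|_{L^2(0,T;L^2)}\lesssim N+\theta$. Integrating (22) gives $X+\sup[w]_\sigma\lesssim N+\theta$. For small $\delta$ this implies (20). $\square$

## 5. The momentum balance

It remains to control $N$ and $\partial g$. Define
$$\ell(p)=n\,d(V)-d(c)-d'(c)p_0=\tfrac12d''(p_0^2-\lambda_1^2p_1^2)+O(|p|^3),$$
and write $\ell_i=\partial\ell/\partial p_i$. Repeated indices are summed, with $i\in\{0,1\}$ and $\mu\in\{t,x,y\}$. The symbol $\iint$ denotes integration over $t>0$, $y\in\mathbb R$.

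**Proposition 7.** *There are functions $G^\beta$ and $R^\beta$ of $(t,y)$, independent of $T$, with*
$$\|G^\beta\|_T\lesssim\theta,\qquad\|R^\beta\|_{L^1((0,T)\times\mathbb R)}\lesssim(N+\varepsilon)^2,$$
*such that for all $\psi\in C_c^\infty([0,T)\times\mathbb R)$*
$$\iint\big(\ell_i(\partial\gamma)\partial_i\psi-\nu\gamma_{ty}\psi_y\big)=\sum_{1\le|\beta|\le3}\iint G^\beta\partial^\beta\psi+\sum_{|\beta|\le1}\iint R^\beta\partial^\beta\psi+\mathcal B(\psi).\tag{24}$$
*The boundary term $\mathcal B(\psi)$ vanishes if $\psi(0,\cdot)=0$. If $\gamma_0=0$, then*
$$\mathcal B(\psi)=-d''\int\gamma_1\psi(0)\,dy+O\big(\varepsilon\|\psi_{yy}(0)\|_2+\varepsilon^2\|\psi(0)\|_\infty\big).\tag{25}$$

*Proof.* We have $\mathcal E(\phi)=\partial_\mu J^\mu(\phi)$, where
$$J^t=B\phi_t+\tfrac12|\nabla\phi|^2,\qquad(J^x,J^y)=-A\nabla\phi+\phi_t\nabla\phi .$$
Test the equation with $\psi\Psi_x$, which decays exponentially in $|z|$:
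$$0=\int_{t>0}J^\mu(\phi)\,\partial_\mu(\psi\Psi_x)+\int_{t=0}J^t(\phi)\,\psi\Psi_x .\tag{26}$$
Write $\phi=\Psi+u$ with $u=v+w$. Put $u_*^2(t,y)=\int\sigma_0^2|\partial u|^2dx$, so that $\|u_*\|_T\lesssim X+\varepsilon\lesssim N+\varepsilon$. We sort (26) by its degree in $u$.

*Degree zero.* This part equals $-\int\psi\Psi_x\mathcal E(\Psi)$. Direct differentiation gives the momentum identity $\phi_x\mathcal E(\phi)=\partial_\mu\Pi^\mu$ for smooth $\phi$, where $\Pi^t=\phi_xJ^t$ and
$$(\Pi^x,\Pi^y)=\phi_x(J^x,J^y)+b\phi_{xt}\nabla\phi_t-a\nabla^2\phi\,\nabla\phi_x-(\mathsf L,0),$$
$$\mathsf L=\tfrac12\big(\phi_t^2+b|\nabla\phi_t|^2-|\nabla\phi|^2-a|\nabla^2\phi|^2+\phi_t|\nabla\phi|^2\big).$$
For $\phi=\Psi$, the flux $\Pi^x$ tends to $0$ as $x\to+\infty$ and to a quantity $O(|Y|^2)$ as $x\to-\infty$. Hence
$$\int\Psi_x\mathcal E(\Psi)\,dx=\partial_i\,m^i(p,Y)+O(|Y|^2),\qquad m^0=\int\Pi^t\,dx,\quad m^1=\int\Pi^y\,dx .$$

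On a planar wave, $J^t=-V(q_V-bq_V'')+\frac12q_V^2$, and (2) gives $J^y=-(p_1/n)VJ^t$. By (12),
$$m^0(p,0)=-d'(V),\qquad m^1(p,0)=\frac{p_1}{n}\big(Vd'(V)-d(V)\big).$$
That is, $m^i(p,0)=m^i(0,0)-\ell_i(p)$. Since $\partial\gamma-p$ is part of $Y$,
$$m^i(p,Y)-m^i(0,0)=-\ell_i(\partial\gamma)+(\text{a fixed linear function of }Y)+O(\delta|Y|).\tag{27}$$
The degree-zero part is the integral of (27) against $\partial_i\psi$, plus $\iint O(|Y|^2)\psi$, plus a boundary term. That boundary term vanishes if $\psi(0)=0$ or if $\gamma_0=0$.

*Degree one.* Let $J'$ be the linearization of $J$ at $\Psi$. Integration by parts in space shows that $\int J'^\mu[u]\,\partial_\mu f=\int\partial_\mu u\,J'^\mu[f]$. By the Leibniz rule,
$$J'^\mu[\psi\Psi_x]=\psi\,\partial_xJ^\mu(\Psi)+\sum_{1\le|\beta|\le3}a^{\mu\beta}(z;p,Y)\,\partial^\beta\psi,$$
where the $a^{\mu\beta}$ and their $(p,Y)$-derivatives are $O(e^{-2\alpha|z|})$.

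Let $I^\mu(z;p)$ be the value of $J^\mu(\Psi)$ at $Y=0$. It is the current of an exact planar solution. Therefore $\partial_\mu I^\mu$ and $\partial_x(J^\mu(\Psi)-I^\mu)$ are both $O(|Y|e^{-2\alpha|z|})$. Two integrations by parts give
$$\int_{t>0}\psi\,\partial_\mu u\,\partial_xI^\mu=\int_{t>0}u_x\big(I^\mu\partial_\mu\psi+\psi\,\partial_\mu I^\mu\big)+\int_{t=0}u_xI^t\psi .$$
Up to boundary terms, the degree-one part is thus
$$\sum_{1\le|\beta|\le3}\iint\partial^\beta\psi\int\tilde a^{\mu\beta}(z;p,Y)\,\partial_\mu u\,dx+\iint O(|Y|u_*)\,\psi,$$
with $\tilde a^{\mu\beta}$ of the same type as $a^{\mu\beta}$.

In the inner integral, replace $\tilde a^{\mu\beta}(z;p,Y)$ by $\tilde a^{\mu\beta}(z;0,0)$, and replace $\partial u$ by $-(\partial_t-c\partial_z,\partial_z,\partial_y)Z_2(\partial)g$. By (16), (18) and (19), the error is $O(\theta)$ in $\|\cdot\|_T$.

*Degree two.* Up to a boundary term, this part is $\sum_{|\beta|\le1}\iint O(u_*^2)\,\partial^\beta\psi$.

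*The viscosity.* Collect the three parts, and recall that $g$ vanishes near $t=0$. We obtain (24) with $\nu\iint\gamma_{ty}\psi_y$ replaced by $\iint\psi\,Q(\partial)g$. Here $Q$ is a differential operator with constant coefficients. It is independent of the solution, and all its terms have order at least three.

To identify $Q$, note that the integrations by parts above did not use the equation. For $\psi$ supported in $t>0$, they expand $-\int\psi\Psi_x\mathcal E(\Psi+u)$ for arbitrary $\gamma$, $p$ and $u$. Apply them to
$$\gamma=s\tilde g,\qquad p=s\,\partial\tilde g,\qquad u=-sZ_2(\partial)\tilde g,$$
where $\tilde g$ is any test function, and differentiate at $s=0$. In terms of symbols the result is
$$\langle P(q-\lambda\Lambda+Z_2),q\rangle=d''(\lambda^2+\lambda_1^2\eta^2)+Q .$$
By (11) and (13),
$$Q(\partial)=-\nu\,\partial_t\partial_y^2+C'\partial_t(\partial_t^2-\lambda_1^2\partial_y^2)+(\text{terms of order}\ge4).$$
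By (19), every term of $Q(\partial)g$ except the first is a first derivative of a function of size $O(\theta)$. By (15), $\|g_{ty}-\gamma_{ty}\|_T\lesssim\varepsilon$. Absorbing these terms into the $G^\beta$ proves (24).

*The boundary term.* All boundary terms are linear in $\psi(0,\cdot)$. If $\gamma_0=0$, their sum is
$$\int\Big[\big(Bu_1+q\,\partial_xu_0+\tfrac12|\nabla u_0|^2\big)q+I^t\partial_xu_0\Big]\psi(0)\,dxdy .$$
By (2), $q^2+I^t=-c^{-1}(q-aq'')$. This gives (25). $\square$

## 6. Proof of Theorem 1

### Step 1: the modulation

Assume (16), and put $M=\sup_{t\le T}\|\partial g(t)\|_2$. We show that
$$N+M\lesssim\varepsilon.\tag{28}$$
We may assume $T\ge1$, since $g=0$ for $t\le1$. Let
$$\Xi=\big(\varepsilon+\delta(N+M)\big)(\varepsilon+N+M).$$

By density we may use $\psi=\chi_T\gamma_t$ in (24), where $\chi_T(t)=\chi(T-t)$. Note that $\psi(0)=0$. We have
$$\iint\ell_i\,\partial_i\psi=-\int\ell(\partial\gamma(0))\,dy-\iint|\chi_T'|\,(\gamma_t\ell_0-\ell).$$
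Here $\gamma_t\ell_0-\ell=\frac12d''(\gamma_t^2+\lambda_1^2\gamma_y^2)+O(|\partial\gamma|^3)\gtrsim|\partial\gamma|^2$.

By (15), (19) and (20), $\|\partial^\beta\psi\|_T\lesssim\varepsilon+N+M$ for $1\le|\beta|\le3$. Also $\|\psi\|_{W^{1,\infty}}\lesssim\delta$. Since $\nu>0$, we conclude that
$$\iint|\chi_T'|\,|\partial g|^2+\iint\chi_T\,g_{ty}^2\lesssim\Xi .$$

For $|\beta|=2$, (19) gives
$$\sup_{t\le T}\|\partial^\beta g(t)\|_2^2\le2\|\partial^\beta g\|_T\|\partial_t\partial^\beta g\|_T\lesssim N\theta\lesssim\Xi .$$
This lets us remove the cutoff: $\|\partial g(T)\|_2^2+\|g_{ty}\|_T^2\lesssim\Xi$. The same argument applies at earlier times, so $M^2\lesssim\Xi$. Next,
$$\int_0^T\!\!\int g_{tt}g_{yy}=\|g_{ty}\|_T^2+\int g_tg_{yy}\big|_{t=T}\,dy\lesssim\Xi .$$
Since $\|g_{tt}-\lambda_1^2g_{yy}\|_T\lesssim\theta$, it follows that $N^2\lesssim\Xi$. Thus $(N+M)^2\lesssim\Xi$, which gives (28) for small $\delta$.

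By (15), (19) and (20), all the bounds on $\gamma$ in (a) hold on $[0,T]$, and
$$\theta+X+\|Y\|_T+\sup_{t\le T}[w]_\sigma\lesssim\varepsilon.$$

### Step 2: the energy behind the wave

Put $\Psi^-=\Psi-F(-\infty;p)$ and $u^-=\phi-\Psi^-=v+w+F(-\infty;p)$. The argument for (17), with the two ends exchanged, gives
$$e(\Psi^-)^{1/2}\lesssim\min(1,e^{2\alpha z}),\qquad|\mathcal E(\Psi^-)|\lesssim|Y|\min(1,e^{2\alpha z}).$$
Also $[\![u^-]\!]\lesssim\delta$. We have $\mathcal E(u^-)=f:=-2\mathcal N(\Psi^-,u^-)-\mathcal E(\Psi^-)$, and
$$[u^-]_{\sigma_0}+\|e^{-\alpha z}f\|_2\lesssim\mathcal R(t):=[v]_{\sigma_0}+[w]_\sigma+\|Y\|_2 .$$
Since $|\rho_-'|=\alpha\sigma_0^2$ and $\rho_-=\sigma_0e^{-\alpha z}$, Lemma 3 yields
$$\frac d{dt}\int\rho_-\,e(u^-)\lesssim\mathcal R(t)^2,\qquad\int_0^T\mathcal R^2\,dt\lesssim\varepsilon^2 .\tag{29}$$
Initially $e(u^-)=e(v)$. Hence $\int\rho_-e(u^-)\lesssim\varepsilon^2$ on $[0,T]$.

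Now write
$$\phi-\varphi_c(z)=\begin{cases}v+w+(\Psi-\varphi_c(z)),&z\ge0,\\ u^-+(\Psi^--\varphi_c(z)),&z\le0.\end{cases}\tag{30}$$
In its region, each term in parentheses has energy norm $O(\|p\|_2+\|Y\|_2)$. The pair formed by $\phi-\varphi_c(z)$ and its time derivative differs from $U$ by $(0,\gamma_tq(z))$. Therefore $\|U(t)\|_{\mathbf E}\lesssim\varepsilon$ on $[0,T]$.

So the left side of (16) is at most $C_0\varepsilon$. It is continuous in $T$ and is $O(\varepsilon)$ at $T=0$. Fix $\delta$ and take $\varepsilon_0\ll\delta/C_0$. By continuity, (16) holds for all $T$. This proves (a). From now on (24) holds with $T=\infty$, with $\|G^\beta\|_{L^2}\lesssim\varepsilon$ and $\|R^\beta\|_{L^1}\lesssim\varepsilon^2$.

### Step 3: decay of $\partial\gamma$ in $L^2$

For $|\beta|\ge2$, both $\partial^\beta\gamma$ and its time derivative lie in $L^2(\mathbb R_+\times\mathbb R)$. Hence $\|\partial^\beta\gamma(t)\|_2\to0$. By interpolation, $\|\partial\gamma(t)\|_\infty\to0$. We use entropies to upgrade this to decay in $L^2$.

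The map $\partial\gamma\mapsto\mathbf u=(\ell_0(\partial\gamma),\gamma_y)$ is a diffeomorphism near $0$. With $\mathbf f(\mathbf u)=(\ell_1(\partial\gamma),-\gamma_t)$,
$$\mathbf u_t+\mathbf f(\mathbf u)_y=(\mathcal F,0),\qquad\mathcal F:=\partial_i\big(\ell_i(\partial\gamma)\big)=O(|\partial^2\gamma|).$$
The eigenvalues of $\mathbf f'(0)$ are $\pm\lambda_1$. So near $0$ there are Riemann coordinates $r_\pm$, vanishing at $0$, with distinct characteristic speeds $\mu_\pm$.

A function $S(r_+,r_-)$ has an entropy flux exactly when $(\mu_+S_+)_-=(\mu_-S_-)_+$, where the subscripts on $S$ and on the brackets denote derivatives in $r_\pm$. This is an equation
$$S_{+-}=a_+S_++a_-S_-\tag{31}$$
with smooth coefficients.

Take $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta=1$ on $[-1,1]$. For small $s>0$, solve (31) on a fixed small square with the Goursat data
$$S(r_+,0)=r_+^2\zeta(r_+/s),\qquad S(0,r_-)=r_-^2\zeta(r_-/s).$$
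Integrating (31) along the coordinate lines gives a Volterra system for $(S_+,S_-)$. Picard iteration yields a smooth solution with $|\nabla S|\lesssim s$. Equation (31) then bounds $S_{+-}$. Differentiating (31) gives linear ordinary differential equations for $S_{++}$ and $S_{--}$ with bounded data. Therefore, uniformly in $s$,
$$|\nabla^2S|\lesssim1,\qquad|\nabla S|\lesssim|\mathbf u|,\qquad|S|\lesssim\min(|\mathbf u|^2,s).\tag{32}$$
For $|r_\pm|\le s$, (31) and (32) give $S=r_+^2+r_-^2+O(|\mathbf u|^3)\gtrsim|\mathbf u|^2$.

Let $T_1>2$ and $T_2>T_1+2$, and put
$$\psi_0=\chi(t-T_1)\,\chi(T_2-t)\,\frac{\partial S}{\partial\mathbf u_1}(\mathbf u).$$
The entropy identity gives
$$\iint\mathcal F\psi_0=\iint\chi'(T_2-t)S(\mathbf u)-\iint\chi'(t-T_1)S(\mathbf u).\tag{33}$$
By (32) and (a), $\|\partial\psi_0\|_{L^2}+\|\psi_0\|_\infty\lesssim1$ uniformly in $s$, $T_1$ and $T_2$. Let $\psi$ be the convolution of $\psi_0$ with a fixed mollifier supported in the unit ball. Then
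$$\|\psi-\psi_0\|_{L^2}+\sum_{1\le|\beta|\le3}\|\partial^\beta\psi\|_{L^2}+\|\psi\|_{W^{1,\infty}}\lesssim1 .$$
Using $\psi$ in (24), we find
$$\Big|\iint\mathcal F\psi_0\Big|\lesssim\|\partial^2\gamma\|_{L^2(t>T_1-1)}+\sum\|G^\beta\|_{L^2(t>T_1-1)}+\sum\|R^\beta\|_{L^1(t>T_1-1)}=:\kappa(T_1).$$
Here $\kappa(T_1)\to0$ as $T_1\to\infty$.

Since $\|\mathbf u(t)\|_\infty\to0$, we have $|r_\pm|\le s$ at all late times. So (33) implies
$$\limsup_{T_2\to\infty}\iint\chi'(T_2-t)|\mathbf u|^2\lesssim\kappa(T_1)+\iint\chi'(t-T_1)\min(|\mathbf u|^2,s).$$
Let $s\to0$ and then $T_1\to\infty$. The left side must be zero. As $\|\mathbf u_t(t)\|_2\to0$, we conclude that $\|\partial\gamma(t)\|_2\to0$.

### Step 4: conclusion

We now have $\|p(t)\|_2+\|Y(t)\|_2\to0$. The right side of (22) is integrable on $\mathbb R_+$, so $[w(t)]_\sigma\to0$.

For a final time $t_*$, consider the weight
$$\varpi(t,x,y)=\rho_+\big(x-\gamma_0(y)-c_2t-(c_1-c_2)t_*\big).$$
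At $t=t_*$ it is at least $1$ on $\{x>c_1t_*+\gamma_0\}$. At any fixed $t$ it tends to zero pointwise as $t_*\to\infty$.

Integrate the identity of Lemma 3 against $\varpi$ or against $\varpi\rho_-(z)$. By (4) and the choice of $c_2$, the terms in which a derivative falls on $\varpi$ have a nonpositive sum. The other terms are estimated as in (29). For $T_1<t_*$ this gives
$$\int\varpi\big(e(v)+\rho_-e(u^-)\big)\Big|_{t=t_*}\le\int\varpi\big(e(v)+\rho_-e(u^-)\big)\Big|_{t=T_1}+C\int_{T_1}^\infty\mathcal R^2\,dt .$$
Let $t_*\to\infty$ and then $T_1\to\infty$. The left side tends to zero. With (30), this proves (b). The bounded change of $\gamma_0$ made in Section 2 alters $\varpi$ only by a bounded factor.

Finally,
$$\|\gamma(t)-\gamma(0)\|_\infty^2\le2\|\gamma_y(t)-\gamma_y(0)\|_2\int_0^t\|\gamma_t\|_2=o(t),$$
which proves (c). $\square$

## 7. Proof of Theorem 2

Let $\gamma_0=0$ and $\zeta=\gamma-\Gamma$. Then $\zeta(0)=0$. Since $\|\gamma_1\|_2\lesssim\varepsilon$, we have $\sup_t\|\partial\zeta\|_2\lesssim\varepsilon$.

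The function $\Gamma$ satisfies $\iint(\Gamma_t\psi_t-\lambda_1^2\Gamma_y\psi_y)=-\int\gamma_1\psi(0)$. Subtract $d''$ times this from (24), and use (25) and the expansion of $\ell$. We get
$$\begin{aligned}\Big|\iint\zeta\,(\psi_{tt}-\lambda_1^2\psi_{yy})\Big|\lesssim{}&\varepsilon\sum_{1\le|\beta|\le3}\|\partial^\beta\psi\|_{L^2}+\varepsilon\|\psi_{yy}(0)\|_2\\&+\varepsilon^2\|\psi\|_{W^{1,\infty}}+\varepsilon^2\int_0^\infty\|\partial\psi(t)\|_\infty\,dt .\end{aligned}\tag{34}$$

Fix $j\in C_c^\infty(0,1)$ with $j\ge0$ and $\int j=1$, and put $j_L=L^{-1}j(\cdot/L)$. For $L\ge1$, $t_0\ge0$ and $y_0\in\mathbb R$, take
$$\psi(t,y)=\frac1{2\lambda_1}\int_t^\infty j(t'-t_0)\int_{|y'-y|<\lambda_1(t'-t)}j_L(y'-y_0)\,dy'dt' .$$
It solves $\psi_{tt}-\lambda_1^2\psi_{yy}=j(t-t_0)j_L(y-y_0)$. It is bounded by $1/(2\lambda_1)$ and vanishes for $t\ge t_0+1$. Its derivatives of orders one to three are $O(1/L)$, and at each time they are supported in a set of measure $O(L)$.

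So the right side of (34) is $O(\varepsilon(1+t_0/L))$. Removing the time average costs $O(\varepsilon)$, since $\|\zeta_t\|_2\|j_L\|_2\lesssim\varepsilon$. Hence
$$\Big|\int\zeta(t,y)\,j_L(y-y_0)\,dy\Big|\lesssim\varepsilon\Big(1+\frac tL\Big)\qquad(t\ge0,\ L\ge1,\ y_0\in\mathbb R).\tag{35}$$
This average differs from $\zeta(t,y_0)$ by at most $L^{1/2}\|\zeta_y\|_2\lesssim\varepsilon L^{1/2}$. Choosing $L=(1+t)^{2/3}$ proves (a).

Any $\gamma_1\in H^1(\mathbb R)$ is produced by the data
$$U_0=\Big(0,\ -\frac{d''\,q(x)\,\gamma_1(y)}{\int(q^2+bq'^2)}\Big),\qquad\|U_0\|_{\mathbf E}\lesssim\|\gamma_1\|_{H^1}.$$
Suppose $\gamma_1\ge0$, and apply (35) with $y_0=0$ and $L=\lambda_1t$. For large $t$ this gives
$$\|\gamma(t)\|_\infty\ge\frac1{2\lambda_1}\int_0^{\lambda_1t}\gamma_1-C\varepsilon .\tag{36}$$

For (b), take $\gamma_1=\varepsilon_1(1+y^2)^{(s-1)/2}$ with $\varepsilon_1>0$ small. It belongs to $H^1$ because $s<\frac12$, and (36) gives $\|\gamma(t)\|_\infty\gtrsim\varepsilon_1t^s$ for large $t$.

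For (c), choose $t_k\ge16^k$ with $\omega(t_k)\le4^{-k}t_k^{1/2}$, and take
$$\gamma_1(y)=\varepsilon_1\sum_{k\ge1}2^{-k}t_k^{-1/2}\,j\Big(\frac y{\lambda_1t_k}\Big).$$
Then $\|\gamma_1\|_{H^1}\lesssim\varepsilon_1$. By (36), $\|\gamma(t_k)\|_\infty\ge\varepsilon_1(2^{-k-1}t_k^{1/2}-C)$. Hence $\|\gamma(t_k)\|_\infty/\omega(t_k)\to\infty$.

Finally, let $\tilde\gamma$ be another phase whose remainder is $O(\varepsilon)$ in $\mathbf E$. Comparing second components gives $\|q(x-\gamma)-q(x-\tilde\gamma)\|_{H^1(\mathbb R^2)}\lesssim\varepsilon$. Now $H^1(\mathbb R^2)\subset L^\infty_yL^2_x$, and $\|q-q(\cdot-\xi)\|_2\gtrsim\min(|\xi|,1)$. Therefore $\|\gamma-\tilde\gamma\|_\infty\lesssim\varepsilon$. $\square$

## References

Theorem numbers in [MS1] and [MS2] refer to the arXiv versions.

[JNRZ] M. Johnson, P. Noble, L. M. Rodrigues, K. Zumbrun, *Nonlocalized modulation of periodic reaction diffusion waves: nonlinear stability*, arXiv:1105.5040.

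[L] P. D. Lax, *Shock waves and entropy*, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971.

[MM] Y. Martel, F. Merle, *Asymptotic stability of solitons for subcritical generalized KdV equations*, Arch. Ration. Mech. Anal. 157 (2001), 219–254.

[M1] T. Mizumachi, *Asymptotic stability of lattice solitons in the energy space*, Comm. Math. Phys. 288 (2009).

[M2] T. Mizumachi, *Stability of line solitons for the KP-II equation in $\mathbb R^2$, II*, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 149–198; arXiv:1512.08334.

[MPQ] T. Mizumachi, R. L. Pego, J. R. Quintero, *Asymptotic stability of solitary waves in the Benney–Luke model of water waves*, Differential Integral Equations 26 (2013), 253–301.

[MS1] T. Mizumachi, Y. Shimabukuro, *Asymptotic linear stability of Benney–Luke line solitary waves in 2D*, Nonlinearity 30 (2017), 3419–3465; arXiv:1701.03390.

[MS2] T. Mizumachi, Y. Shimabukuro, *Stability of Benney–Luke line solitary waves in 2 dimensions*, SIAM J. Math. Anal. 52 (2020); arXiv:1904.01142.

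[PW] R. L. Pego, M. I. Weinstein, *Asymptotic stability of solitary waves*, Comm. Math. Phys. 164 (1994), 305–349.

[P] L. Pompili, *On the Bäcklund transform and the stability of the line soliton of the KP-II equation on $\mathbb R^2$*, arXiv:2412.12530.

[Z] K. Zumbrun, *Forward-modulated damping estimates and nonlocalized stability of periodic Lugiato–Lefever waves*, arXiv:2203.01770.
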